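# A Doeblin criterion for the stability of time-inhomogeneous positive semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a product of arbitrary positive kernels to be exponentially stable in a weighted norm, uniformly in time. The condition involves only products of bounded length and assumes no topology, densities or minorisation. As a first application, we prove the main theorem of Del Moral, Horton and Jasra with its two-sided density bounds replaced by uniform integrability and primitivity. As a second, for each geometrically ergodic Markov kernel we find the exact oscillation below which every sequence of potentials gives a stable Feynman–Kac semigroup.

## 1. Setting and known results

Let $(E,\mathcal E)$ be a measurable space and $V:E\to[1,\infty)$ a measurable function. Write $\|f\|_V=\sup|f|/V$ and $\|\mu\|_V=|\mu|(V)$, and let $\|Q\|_V$ be the operator norm. The subscript is dropped when $V=1$. Given nonnegative kernels $Q_n$, $n\ge0$, with $\|Q_n\|_V<\infty$, put
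$$Q_{s,t}=Q_s\cdots Q_{t-1},\qquad \Phi_{s,t}(\mu)=\mu Q_{s,t}/\mu Q_{s,t}1 .$$

The main theorem of Del Moral, Horton and Jasra [1, Theorem 1.3] builds on Whiteley [2]. In discrete or continuous time, it gives $\rho<1$ such that, for probability measures with finite $V$-moment,
$$\|\Phi_{s,t}(\mu)-\Phi_{s,t}(\mu')\|_V\le c(\mu,\mu')\,\rho^{t-s}\,\|\mu-\mu'\|_V .\tag{1}$$
It has two principal hypotheses. First, $Q_{t,t+\tau}V\le\Theta V$ for a function $\Theta$ vanishing at infinity. Second, $Q_{t,t+\tau}$ has a density, with respect to a Radon measure, that is **bounded above and below** on each compact set $\{V\le k\}^2$, uniformly in $t$. The forgetting results of [3], and recently [4], use the same local Doeblin technique.

Other general time-inhomogeneous criteria ([1, Theorem 4.3], [5], [6], [7]) **assume** a Harnack-type comparison of the masses issued from different starting points, over all time horizons. For Feynman–Kac models there are also perturbative criteria, which require the oscillation of the potentials to be small in terms of the mixing rate [11].

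More is known for a single kernel. Bansaye, Cloez, Gabriel and Marguet [8] give a necessary and sufficient condition, which again contains an all-horizon comparison. Hennion [9] and Villemonais [10] obtain quasi-compactness from uniform integrability up to a small remainder. The passage from quasi-compactness to convergence uses the spectral theory of one operator, which is unavailable for arbitrary products.

We use the following linear form of stability.

**Definition.** The sequence $(Q_n)$ is *stable* if there are numbers $\lambda_t>0$, measures $\pi_t\ge0$, functions $h_t\ge0$ and constants $C<\infty$, $\rho\in(0,1)$ such that
$$\pi_t(V)=\pi_t(h_t)=1,\qquad \pi_tQ_t=\lambda_t\pi_{t+1},\qquad Q_th_{t+1}=\lambda_th_t,$$
and, with $\lambda_{s,t}=\lambda_s\cdots\lambda_{t-1}$,
$$\|\lambda_{s,t}^{-1}Q_{s,t}-h_s\otimes\pi_t\|_V\le C\rho^{t-s}\qquad(s\le t).\tag{2}$$

Proposition 6 relates this notion to (1). Taking first $t=s$ in (2) shows that, with $M=1+2C$,
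$$\|h_s\|_V\le M,\qquad \lambda_{s,t}\le\|Q_{s,t}\|_V\le M\lambda_{s,t}.\tag{3}$$
This paper concerns time-uniform estimates. It does not address the almost-sure regime of [3, 7].

## 2. New results

Put $K_nf=Q_n(Vf)/V$. Then $(Q_n)$ is stable for the weight $V$ if and only if $(K_n)$ is stable for the weight $1$.

Given probability measures $\nu_n$ and $\delta\in(0,1/3]$, call a measurable set $A$ *thin* at time $n$ if $\nu_n(A)<\delta$, and *large* otherwise. Set
$$a_{s,t}=\inf\{\nu_s(1_AK_{s,t}1_{A'}):A\text{ large at }s,\ A'\text{ large at }t\},\qquad \alpha_T=\inf_s a_{s,s+T}.$$

**Theorem 1.** *The following are equivalent.*

**(i)** *$(Q_n)$ is stable.*

**(ii)** *After multiplying each $Q_n$ by a positive number, there are $(\nu_n)$, $\delta$, integers $l,m\ge1$ and $0\le p\le m$, and constants $B\ge1$, $c_0>0$, $r>\theta>0$ such that:*

- **(G)** *$\|K_n\|\le B$ for all $n$, and $\|K_{s,t}\|\ge c_0r^{t-s}$ for all $s\le t$;*
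- **(D)** *$\|K_{n,n+p}1_AK_{n+p,n+m}\|\le\theta^m$ for all $n$ and all $A$ thin at time $n+p$;*
- **(P)** *$\alpha_T>0$ for $l\le T<2l$.*

**(iii)** *Statement (ii) holds with the lower bound in (G) deleted and with (P) replaced by $\alpha_T>3\theta^T$ for $l\le T<2l$.*

*Under (ii), there is moreover $c_1>0$ such that $h_t\ge c_1V$ outside a thin set, and $\pi_t(V1_A)\ge c_1$ for $t\ge l$ and $A$ large. The constants $C,\rho,c_1$ depend only on $B,c_0,r,\theta,m,l$ and a lower bound for the numbers in (P).*

Condition (D) is a non-conservative version of Doeblin's classical condition, and (P) is a primitivity condition. Statement (iii) involves only products of bounded length. The all-horizon Harnack comparison becomes a conclusion, namely (8) below.

The next result is the direct improvement of [1, Theorem 1.3].

**Theorem 2.** *Let $Q_{s,t}$ be a semigroup of nonnegative kernels in discrete or continuous time, with $B:=\sup_{0\le t-s\le\tau}\|Q_{s,t}\|_V<\infty$ for some time step $\tau>0$. Let $\nu$ be a probability measure, and let $E_k$, $k\ge1$, be measurable sets with $v_k:=\sup_{E_k}V<\infty$. Assume:*

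- **(H1)** *$Q_{t,t+\tau}V\le\varepsilon_kV$ outside $E_k$ for all $t$, where $\varepsilon_k\to0$.*
- **(H2)** *For each $k$, as $\delta\to0$,*
$$\omega_k(\delta):=\sup\{Q_{t,t+\tau}(x,A):t\ge0,\ x\in E_k,\ A\subset E_k,\ \nu(A)<\delta\}\to0 .$$
- **(H3)** *$Q_{t,t+\tau}(x,dy)\ge q(x,y)\nu(dy)$ for all $t$, where $q\ge0$ is measurable and its $T$-step densities $q_T$ satisfy $\nu\{y:q_T(x,y)=0\}\to0$ as $T\to\infty$, for every $x$.*

*Then the sequences $(Q_{s+n\tau,s+(n+1)\tau})_n$ are stable, uniformly in $s$. Moreover, (1) holds for all $s\le t$ and all probability measures $\mu,\mu'$ with finite $V$-moment, with $\rho$ independent of $\mu,\mu'$.*

The hypotheses of [1] imply these. Take $E_k=\{V\le k\}$, and let $\nu$ have a density with respect to the reference measure of [1] that is bounded above and below on each $E_k$. The drift condition gives (H1). The upper density bound gives (H2), and the lower bound gives (H3) with $q>0$. Finiteness of $B$ is among the assumptions of [1], and its short-time lower bound is not needed.

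The extension is strict. For example, Theorem 2 applies with $V=1$ to the kernels
$$Q_n(x,dy)=G_n(x)\,|x-y|^{-1/2}1_{|x-y|<1}\,dy\quad\text{on }\mathbb R,$$
whenever $0<\underline G\le G_n\le\overline G$ for functions $\underline G,\overline G$ with $\overline G$ bounded and vanishing at infinity. No fixed number of steps has a positive density here.

Now let $P$ be a Markov kernel with invariant law $\pi$, such that $\pi(V)<\infty$ and $\|P^n-1\otimes\pi\|_V\le C_P\rho_P^n$ with $\rho_P<1$. Define
$$\Delta_m=\lim_{\delta\downarrow0}\ \sup_{\pi(A)<\delta}\|P^m(V1_A)\|_V,\qquad d(P)=\inf_{m\ge1}\Delta_m^{1/m}.$$

**Theorem 3 (exact threshold).** *Let $\gamma\ge1$.*

**(a)** *If $\gamma\,d(P)<1$, every sequence with $P\le Q_n\le\gamma P$ is stable and satisfies (1), with constants independent of the sequence.*

**(b)** *If $\gamma\,d(P)\ge1$, there are potentials $G_n:E\to\{1,\gamma\}$ such that $Q_n(x,dy)=P(x,dy)G_n(y)$ is not stable.*

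**(c)** *If $\mathcal E$ is countably generated and $P(x,\cdot)\ll\pi$ for all $x$, then $d(P)$ is the essential spectral radius of $P$ in the $V$-norm.*

The threshold is therefore not governed by the mixing rate. For example, take $V=1$ and $P=\beta I+(1-\beta)P'$ on $[0,1]$, with $0<\beta<1$. Let $P'$ be uniformly ergodic, with a bounded density and with Lebesgue measure $\pi$ invariant. Then $\Delta_m=\beta^m$, so the threshold is $\gamma=1/\beta$, however slowly $P'$ mixes.

The case $P'=1\otimes\pi$ is Kingman's house-of-cards model [14]. By part (b), it shows that (H2) cannot be deleted from Theorem 2.

## 3. Linear and nonlinear stability

**Lemma 4.** *Let $R$ be a nonnegative kernel and $R_0$ a rank-one kernel, both of $V$-norm at most $M$, with $\|R-R_0\|_V\le\varepsilon$. For measures $\mu,\mu'\ge0$ with finite $V$-moment and $\mu R1,\mu'R1>0$,*
$$\Big\|\frac{\mu R}{\mu R1}-\frac{\mu'R}{\mu'R1}\Big\|_V\le\frac{4M\varepsilon\,\mu'(V)}{(\mu R1)(\mu'R1)}\,\|\mu-\mu'\|_V .$$

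*Proof.* With $\xi=\mu-\mu'$, the numerator of the difference is $(\mu'R1)\,\xi R-(\xi R1)\,\mu'R$. It vanishes when $R$ is replaced by $R_0$. That replacement changes each of its two terms by at most $2M\varepsilon\,\mu'(V)\|\xi\|_V$. ∎

**Lemma 5.** *Let $\bar Q_t$ be positive multiples of $Q_t$ with $\sup_t\|\bar Q_t\|_V<\infty$. Let $\eta_t$ be probability measures with $\eta_t\bar Q_t=\eta_{t+1}$ and $\sup_t\eta_t(V)<\infty$. If*
$$\|\bar Q_{s,t}-\bar Q_{s,t}1\otimes\eta_t\|_V\le C\rho^{t-s}\qquad(s\le t),$$
*then $(Q_n)$ is stable, with $\pi_t=\eta_t/\eta_t(V)$ and $h_s=\eta_s(V)\lim_t\bar Q_{s,t}1$.*

*Proof.* Apply the hypothesis to the function $\bar Q_t1$, whose $\eta_t$-integral is $1$. This gives $\|\bar Q_{s,t+1}1-\bar Q_{s,t}1\|_V\le C'\rho^{t-s}$. Hence $g_s=\lim_t\bar Q_{s,t}1$ exists and satisfies
$$\bar Q_sg_{s+1}=g_s,\qquad \eta_s(g_s)=1,\qquad \|\bar Q_{s,t}-g_s\otimes\eta_t\|_V\le C''\rho^{t-s}.$$
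Multiplying the last inequality by the bounded factor $\eta_s(V)/\eta_t(V)$ gives (2). ∎

**Proposition 6.** *The sequence $(Q_n)$ is stable with $\inf_t\pi_t(1)>0$ if and only if some trajectory $\eta_t=\Phi_{0,t}(\eta_0)$ has both of the following properties:*

- *the sequences $\eta_t(V)$ and $\|Q_t\|_V/\eta_tQ_t1$ are bounded;*
- *(1) holds with a single constant for all $s\le t$, for $\mu'=\eta_s$, and for all probability measures $\mu$ in a $V$-norm neighbourhood of $\eta_s$.*

*Proof.* Assume stability with $c=\inf_t\pi_t(1)>0$, and take $\eta_t=\pi_t/\pi_t(1)$. The first property follows from (3). The kernel $R=Q_{s,t}/\lambda_{s,t}$ satisfies $\mu R1\ge c-M\|\mu-\eta_s\|_V$, so Lemma 4 gives the second.

Conversely, put $\bar Q_t=Q_t/\eta_tQ_t1$. Apply (1) to $\mu=(1-u)\eta_s+u\delta_x$, divide by $u$ and let $u\downarrow0$. This gives
$$\|\delta_x\bar Q_{s,t}-\bar Q_{s,t}1(x)\,\eta_t\|_V\le C\rho^{t-s}\big(V(x)+\eta_s(V)\big),$$
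and Lemma 5 applies. ∎

## 4. Proof of Theorem 1

We work with $(K_n)$ and the weight $1$.

### 4.1 Supermultiplicativity

The complement of the union of two thin sets has measure greater than $1/3$, so it is large. We also use the following fact about a finite measure $\mu\ge0$:
$$\mu(A)\ge z\text{ for every }A\text{ large at }t\quad\Longrightarrow\quad\mu\ge z\nu_t\text{ outside a thin set.}\tag{4}$$
To prove it, let $\varphi$ be the density of the absolutely continuous part of $\mu$, and let $N$ be a $\nu_t$-null set carrying the singular part. If $\{\varphi<z\}\setminus N$ were large, its $\mu$-measure would be less than $z$. So this set is thin, which proves (4). Similarly, if $f\ge0$ and $\nu_t(1_Af)\ge z$ for all large $A$, then $f\ge z$ outside a thin set.

Apply these facts to the measure $(1_A\nu_s)K_{s,t}$ and the function $K_{t,u}1_{A'}$, and integrate outside the two thin sets. This gives
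$$a_{s,u}\ge\tfrac13\,a_{s,t}\,a_{t,u}.\tag{5}$$
Every integer $T\ge l$ is a sum of integers in $[l,2l)$. Hence (P) implies
$$\|K_{s,t}\|\ge a_{s,t}\ge\sigma_0^{\,t-s}\quad(t-s\ge l),\qquad \sigma_0:=\min_{l\le T<2l}(\alpha_T/3)^{1/T}.\tag{6}$$
For $t-s<l$ we have $\|K_{s,t}\|\ge B^{-l}\|K_{s,s+l}\|$. So (P) and $\|K_n\|\le B$ give the lower bound in (G) with $r=\sigma_0$. In particular, **(iii) implies (ii)**.

### 4.2 (i) implies (iii)

Normalise so that $\lambda_n=1$. Take $\nu_n=h_n\pi_n$ and $\delta=1/(4M)$, with $M$ as in (3). Two applications of (2) give
$$\|K_{n,n+p}1_AK_{n+p,n+2p}\|\le\|K_{n,n+p}(1_Ah_{n+p})\|+MC\rho^p\le M\nu_{n+p}(A)+2MC\rho^p .$$
For thin $A$ and a sufficiently large fixed $p$, this is at most $1/2$. So (D) holds with $m=2p$ and $\theta=2^{-1/m}$.

For large $A,A'$, we have $\pi_t(A')\ge\delta/M$, and Cauchy–Schwarz gives $\nu_s(1_Ah_s)=\pi_s(1_Ah_s^2)\ge\delta^2$. Therefore $\alpha_T\ge\delta^3/M-C\rho^T$. This exceeds $3\theta^T$ for all large $T$.

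### 4.3 (ii) implies (i)

Divide all kernels by a number in $(\theta,r)$, so that $\theta<1<r\le B$. Choose $\varepsilon\in(0,1)$ with $\theta^m+\varepsilon B^m\le1$, and put $\kappa=\varepsilon B^{-m}$. Below, $c$ and $c'$ denote positive constants depending only on the data listed in the theorem.

**Step 1: growth forces spreading.** Let $s\le t$. We claim:

- **(F)** For bounded $f\ge0$, either $\|K_{s,t}f\|\le B^m\|f\|$, or there are $i\in[s,t]$ and $A$ large at $i$ with $K_{i,t}f\ge\kappa\|K_{s,t}f\|1_A$.
- **(M)** For finite $\mu\ge0$, either $\|\mu K_{s,t}\|\le B^m\|\mu\|$, or there are $j\in[s,t]$ and $A$ large at $j$ with $\mu K_{s,j}\ge\kappa\|\mu K_{s,t}\|1_A\nu_j$.

For (F), put $f_n=K_{n,t}f$ and consider the times $s,s+m,s+2m,\dots\le t$. If $\|f_n\|$ is nondecreasing along them, the first alternative holds. Otherwise take the first such time $n$ with $\|f_n\|>\|f_{n+m}\|$. Then $\|f_s\|\le\|f_n\|\le B^m\|f_{n+m}\|$.

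Let $A=\{f_{n+p}\ge\varepsilon\|f_{n+m}\|\}$. If $A$ were thin at $n+p$, (D) would give
$$\|f_n\|\le(\theta^m+\varepsilon B^m)\|f_{n+m}\|\le\|f_{n+m}\|,$$
a contradiction. So $A$ is large, and $i=n+p$ works.

For (M), put $\mu_n=\mu K_{s,n}$ and consider the times $t,t-m,\dots\ge s$. If $\|\mu_n\|$ is nonincreasing in $n$ along them, the first alternative holds. Otherwise take the largest such time $n$ with $\|\mu_{n+m}\|>\|\mu_n\|$. Then $\|\mu_t\|\le\|\mu_{n+m}\|\le B^m\|\mu_n\|$.

Let $A$ be the positive set in a Hahn decomposition of $\mu_{n+p}-\varepsilon\|\mu_n\|\nu_{n+p}$, so that $\mu_{n+p}(A^c)\le\varepsilon\|\mu_n\|$. If $A$ were thin, (D) would give $\|\mu_{n+m}\|\le(\theta^m+\varepsilon B^m)\|\mu_n\|$, a contradiction. So $j=n+p$ works.

**Step 2: a self-improving inequality.** For $t-s\ge2l$,
$$a_{s,t}\ \ge\ \frac{\kappa^2}{4B^{2l}}\,\|K_{s,t}\|\min_{s+l\le i\le j\le t-l}a_{s,i}\,a_{j,t}.\tag{7}$$

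Put $u=t-l$ and $N=\|K_{s+l,u}\|\ge B^{-2l}\|K_{s,t}\|$. By (F) with $f=1$, there are $i\in[s+l,u]$ and $D$ large at $i$ with $K_{i,u}1\ge\kappa N1_D$. (In the first alternative $\kappa N\le1$, and we take $i=u$, $D=E$.)

Fix $A$ large at $s$ and $A'$ large at $t$. Let $\mu=(1_A\nu_s)K_{s,i}/a_{s,i}$, where the denominator is positive by (6). Then $\mu(D)\ge1$, and (4) gives $\mu\ge1_S\nu_i$ for some large $S$. The measure
$$\xi=\tfrac12\Big(\frac{1_D\,\mu}{\mu(D)}+1_S\nu_i\Big)$$
therefore satisfies $\xi\le\mu$, $\|\xi\|\le1$ and $\|\xi K_{i,u}\|\ge\kappa N/2$.

By (M), there are $j\in[i,u]$ and $S'$ large at $j$ with
$$\xi K_{i,j}\ge\tfrac14\kappa^2N\,1_{S'}\nu_j .$$
(In the first alternative $\kappa^2N/4\le1/2$, and we take $j=i$, $S'=S$.) Consequently
$$\nu_s(1_AK_{s,t}1_{A'})\ge a_{s,i}\,\xi K_{i,t}1_{A'}\ge\tfrac14\kappa^2N\,a_{s,i}\,a_{j,t},$$
which proves (7).

**Step 3: the Harnack inequality.** Suppose $\alpha_T\ge c\,\sigma^T$ for all $T\ge l$, with $0<\sigma\le1$. By (6), this holds for some $\sigma$.

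In (7) we have $(i-s)+(t-j)\le t-s$. Thus (7) and (G) give $\alpha_T\ge c'(r\sigma)^T$ for $T\ge2l$. After decreasing $c'$, the same holds for $l\le T<2l$, by (P). So $\sigma$ may be replaced by $\min(1,r\sigma)$.

Since $r>1$, finitely many repetitions give $a_{s,t}\ge a_*>0$ whenever $t-s\ge l$. Using (7) once more, and $\|K_{s,t}\|\le B^{2l}$ when $t-s<2l$, we get $c_1\in(0,1]$ with
$$a_{s,t}\ge c_1\|K_{s,t}\|\qquad(t-s\ge l).\tag{8}$$

**Step 4: normalisation.** Put $Z_t=\nu_0K_{0,t}1$, so that $Z_t\le\|K_{0,t}\|\le B^t$. We have $a_{0,s+l}\ge cZ_s$ for every $s$. For $s\ge l$ this follows from (5) and (8), and for $s<l$ from $a_{0,s+l}\ge a_*$. Hence, for $t\ge s+2l$,
$$Z_t\ge\tfrac13\,a_{0,s+l}\,a_{s+l,t}\ge c'Z_s\|K_{s,t}\| .$$
For $s\le t<s+2l$ we have $B^{2l}Z_t\ge Z_{s+2l}\ge c'c_0Z_s$ and $\|K_{s,t}\|\le B^{2l}$. So there is $M\ge1$ with $Z_s\|K_{s,t}\|\le MZ_t$ for all $s\le t$. In particular $Z_t>0$.

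Define $\pi_t=\nu_0K_{0,t}/Z_t$, $\lambda_{s,t}=Z_t/Z_s$ and $\bar K_{s,t}=K_{s,t}/\lambda_{s,t}$. Then
$$\pi_s\bar K_{s,t}=\pi_t,\qquad 1\le\|\bar K_{s,t}\|\le M,\qquad \lambda_{s,t}\ge c_0r^{t-s}/M .\tag{9}$$

There is also $L\ge1$ such that, for $\mu\ge0$, $t-s\ge l$ and $D$ large at $t$,
$$\|\mu\bar K_{s,t}\|\le L\big(r^{-(t-s)}\|\mu\|+\mu\bar K_{s,t}(D)\big).\tag{10}$$
To see this, apply (M) on $[s,t-l]$. The first alternative gives $\|\mu K_{s,t}\|\le B^{m+l}\|\mu\|$. The second gives $\mu K_{s,t}(D)\ge\kappa a_*B^{-l}\|\mu K_{s,t}\|$. In either case, divide by $\lambda_{s,t}$ and use (9).

**Step 5: contraction.** We use finite-horizon harmonic functions, as in [13], and combine two norms, as in [12].

Fix a horizon $U$ and put $g_n=\bar K_{n,U}1\le M$. By (8) and (9),
$$\nu_n(1_Ag_n)\ge c_1\qquad(n\le U-l,\ A\text{ large at }n).\tag{11}$$
In particular, $\{g_n\ge c_1\}$ is large for these $n$.

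Let $J\ge l$ and $t=s+J\le U-l$. Let $\mu$ be a finite signed measure with $\mu(g_s)=0$. Put $\mu'=\mu\bar K_{s,t}$, so that $\mu'(g_t)=0$, and write
$$x=\|\mu\|,\qquad w=|\mu|(g_s),\qquad x'=\|\mu'\|,\qquad w'=|\mu'|(g_t).$$
Applying (10) to $|\mu|$ and $D=\{g_t\ge c_1\}$ gives
$$x'\le Lr^{-J}x+Lw/c_1 .\tag{12}$$

The measures $\xi_\pm=\mu^\pm\bar K_{s,t}$ satisfy $\xi_\pm(g_t)=w/2$, so $\|\xi_\pm\|\ge w/(2M)$. By (10), each gives every large set a mass of at least
$$z:=\frac{w}{2ML}-r^{-J}x .$$
If $z>0$, then by (4) both dominate $z1_S\nu_t$ for one common large set $S$. Hence $|\mu'|\le\xi_++\xi_--2z1_S\nu_t$, and (11) gives $w'\le w-2c_1z$. This also holds if $z\le0$, because $w'\le w$. With $b=c_1/(ML)\le1$, we obtain
$$w'\le(1-b)w+2r^{-J}x .\tag{13}$$

Take $\beta=bc_1/(2L)$, and fix $J\ge l$ with $(2+\beta L)r^{-J}\le\beta/2$. Then (12) and (13) give
$$w'+\beta x'\le(1-b/2)(w+\beta x).$$
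Iterate this as long as the time stays at most $U-l$. Fewer than $J+l$ steps remain, and together they cost a factor at most $M$. Since $\beta x\le w+\beta x\le(M+\beta)x$, we conclude that
$$\|\mu\bar K_{s,U}\|\le C\rho^{U-s}\|\mu\|\quad\text{whenever }\mu(g_s)=0,\qquad \rho=(1-b/2)^{1/J}.$$

Apply this to $\mu=\delta_y-g_s(y)\pi_s$, for $y\in E$. These measures have norm at most $1+M$, so the hypothesis of Lemma 5 holds and $(K_n)$ is stable.

Finally, letting $U\to\infty$ in (11) shows that $h_n\ge c_1$ outside a thin set. Inequality (8) with $s=0$ gives $\pi_t(A)\ge c_1$ for $t\ge l$ and $A$ large. Undoing the conjugation by $V$ gives the last assertions of the theorem. ∎

## 5. Proof of Theorem 2

Fix $s$. Put $K_nf=Q_{s+n\tau,s+(n+1)\tau}(Vf)/V$ and $\nu_n=\nu$. All constants below are independent of $s$.

**Stability.** Fix any $\delta\in(0,1/3]$. By (H3) and dominated convergence, $\nu^{\otimes2}\{q_T=0\}<\delta^2/2$ for all large $T$. For each such $T$ there is $b_T>0$ with
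$$\nu^{\otimes2}\{(x,y):q_T(x,y)<b_TV(x)\}<\delta^2/2 .$$
Hence $\alpha_T\ge b_T\delta^2/2$, and (P) holds for every $\delta$. Taking $\delta=1/3$ in §4.1 gives (G) for some $r>0$. Condition (G) does not involve $\delta$, so we keep this $r$ when $\delta$ is decreased.

For thin $A$, use $1_A\le1_{A\cap E_k}+1_{E_k^c}$. By (H1) and (H2),
$$\|K_n1_AK_{n+1}\|\le B\max\{\varepsilon_k,\ v_k\,\omega_k(\delta)\}+B\varepsilon_k .$$
Choose $k$, and then $\delta$, so that this is at most $(r/2)^2$. Then (D) holds with $p=1$, $m=2$ and $\theta=r/2$.

Theorem 1 now gives stability. Let $\lambda_n,h_n,\pi_n$ be the resulting objects for the weight $V$. By (3), $c_0r/M\le\lambda_n\le B$.

**Proof of (1).** Let $\mu$ be a probability measure with $\mu(V)<\infty$. By (H3), there are $T$ and $b>0$ with $(\mu\otimes\nu)\{q_T<b\}<1/3$. Since $h_T\ge c_1$ outside a thin set,
$$\mu(h_0)\ge B^{-T}\iint q_T(x,y)\,h_T(y)\,\mu(dx)\,\nu(dy)\ge\tfrac13B^{-T}bc_1=:b_\mu>0 .$$

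Write $t=s+n\tau+u$ with $0\le u<\tau$, and put $R=Q_{s,t}/\lambda_{0,n}$. Then $R$ is within $BC\rho^n$ of the rank-one kernel $h_0\otimes\pi_nQ_{s+n\tau,t}$, and both have norm at most $BM$.

The function $f=Q_{t,s+(n+2)\tau}h_{n+2}/(\lambda_n\lambda_{n+1})$ satisfies $Rf=h_0$. Factoring at time $t+\tau$ gives, for every $k$,
$$f\le C'Q_{t,t+\tau}V\le C'(\varepsilon_kV+Bv_k).$$
Therefore
$$b_\mu\le C'\big(\varepsilon_kBM\,\mu(V)+Bv_k\,\mu R1\big).$$
Choosing $k$ large shows that $\mu R1$ is bounded below by a positive number independent of $s$ and $t$. The same holds for $\mu'$, so Lemma 4 gives (1) with rate $\rho^{1/\tau}$. ∎

## 6. Proof of Theorem 3

Put $Kf=P(Vf)/V$ and $\nu=V\pi/\pi(V)$. Then $\nu K=\nu$ and $1\le\|K^n\|\le M_0:=\pi(V)+C_P$. Also
$$\|K^n1_A\|\le\pi(V)\,\nu(A)+C_P\rho_P^n .\tag{14}$$
Since $\nu$ and $\pi$ are equivalent, $\Delta_m=\lim_{\delta\downarrow0}\sup_{\nu(A)<\delta}\|K^m1_A\|$.

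**(a)** Take $\nu_n=\nu$. We have $K\le K_n\le\gamma K$, so (G) holds with $r=1$ and $B=\gamma M_0$. Choose $m$ with $\gamma^m\Delta_m<1$. Then (D) holds with $p=m$, for small $\delta$ and some $\theta<1$. Finally,
$$\nu(1_AK_{s,s+T}1_{A'})\ge\pi(A)\,\nu(A')-C_P\rho_P^T ,$$
and $\pi(A)$ is bounded below on large sets. This gives (P), so Theorem 1 gives stability.

For (1), by Lemma 4 it suffices to bound $z=\mu Q_{s,t}1/\lambda_{s,t}$ below, uniformly in $s,t$. We have both
$$z\ge B^{-(t-s)}\qquad\text{and}\qquad z\ge\mu(h_s)\,\pi_t(1)-C\rho^{t-s}\mu(V).$$
Choose $v$ such that $\{V\le v\}$ is large. By Theorem 1, $\pi_t(1)\ge c_1/v$ for $t\ge l$, and $\pi(h_t)\ge2c_1/3$ for all $t$. Hence
$$\mu(h_s)\ge B^{-T}\mu P^Th_{s+T}\ge B^{-T}\big(\tfrac23c_1-MC_P\rho_P^T\,\mu(V)\big),$$
which is positive for a suitable $T=T(\mu)$. So the second bound on $z$ suffices for large $t-s$, and the first covers the remaining values.

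**(b)** Fix $m\ge1$. By assumption $\Delta_m\ge\gamma^{-m}$. For $\varepsilon\in(0,1)$, choose $A$ with $\nu(A)<\varepsilon^2$ and $\|K^m1_A\|\ge\frac34\gamma^{-m}$. For $1\le i\le m$ define
$$A_i=\{K^{m-i}1_A>\varepsilon\},\qquad G_i=1+(\gamma-1)1_{A_i},$$
and put $W=KG_1KG_2\cdots KG_m$. Invariance of $\nu$ and Markov's inequality give $\nu(A_i)\le\varepsilon$.

The $K$-paths of length $m$ that end in $A$ and lie outside $A_i$ at step $i$ have weight $K^i(1_{A_i^c}K^{m-i}1_A)\le M_0\varepsilon$. Hence
$$\|W1_A\|\ge\tfrac34-m\gamma^mM_0\,\varepsilon .$$

Let $N\ge1$ and $e=\pi(V)\varepsilon+C_P\rho_P^N$. A path is reweighted only if it lies in some $A_i$ at the corresponding step, and then by at most $\gamma^m$. So (14) gives
$$\|K^NW\|\le M_0+m\gamma^mM_0\,e,\qquad \|K^NW1_A\|\le\gamma^me .$$
Choose $\varepsilon$ and $N$, depending on $m$, so that
$$\|W1_A\|\ge\tfrac12,\qquad \|K^NW\|\le M_0+1,\qquad \|K^NW1_A\|\le1/m .$$

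Concatenate the blocks $K^NW$ for $m=1,2,\dots$. This defines a sequence $(K_n)$ of the required form. Suppose it is stable for the weight $1$. For the $m$-th block, let $u<s<t$ be the times with $K_{u,s}=K^N$ and $K_{s,t}=W$. By (3),
$$\lambda_{u,s}\ge1/M,\qquad \lambda_{u,t}\le M_0+1,\qquad \lambda_{u,t}\,\pi_t(A)=\pi_uK_{u,t}1_A\le1/m .$$
Now (2) and $\lambda_{s,t}\le M\lambda_{u,t}$ give
$$\tfrac12\le\|K_{s,t}1_A\|\le\lambda_{s,t}\big(M\pi_t(A)+C\rho^m\big)\le\frac{M^2}{m}+MC(M_0+1)\rho^m .$$
This is false for large $m$, so the sequence is not stable.

**(c)** For a probability measure $\nu'$, put $\Delta_m(\nu')=\lim_{\delta\downarrow0}\sup_{\nu'(A)<\delta}\|K^m1_A\|$. Hennion [9, Theorem III.3(i) in the arXiv version] proves that a bounded nonnegative kernel $K$ on a countably generated space has essential spectral radius $\inf_{m,\nu'}\Delta_m(\nu')^{1/m}$. It therefore suffices to show that $\Delta_m(\nu)\le\Delta_m(\nu')$ for every $\nu'$.

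Let $N$ be a $\nu$-null set carrying the singular part of $\nu'$. Since $K^m(x,\cdot)\ll\nu$, we have $K^m1_A=K^m1_{A\setminus N}$. Moreover $\nu'(A\setminus N)\to0$ as $\nu(A)\to0$. The inequality follows. ∎
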